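# Confidence regions under structured sparsity beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider linear regression with unknown design covariance. The support of the coefficient vector has size $d$ and is one of about $e^L$ allowed sets. Known de-sparsified estimators have a remainder bound of order $(d+L)/\sqrt n$. We reduce this to $\sqrt{L(d+L)/n}$ for every family of allowed sets. We obtain asymptotically exact $\chi^2$ confidence regions for any $o(n)$ coefficients whenever $L(d+L)=o(n)$, with no eigenvalue condition on the design. For $s$ active groups of size $m$ among $G\ge s^{2+\omega}$, we show that the minimax length of a confidence interval is of order $n^{-1/2}+s\sqrt{(m+\log G)\log G}/n$. A recursive thresholding algorithm reaches the resulting sample-size threshold in quasi-polynomial time, and comes within any fixed power of $m$ of it in polynomial time.

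## 1. Introduction

We observe $X=(D,Z)$ and
$$Y=D\theta+Z\beta+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n)\ \text{independent of }X .$$
Here $D=X_J$ has $q=|J|$ columns, and $\theta$ is the target.

A *sparsity structure* is a family $\mathcal S=\{S_1,\dots,S_N\}$ of subsets of $J^c$, listed by nondecreasing size. We assume that $\operatorname{supp}\beta\subset S_i$ for an unknown $i$. For a weakly decomposable norm in the sense of [1], take the sets $S\setminus J$ with $S$ allowed. Fix a tuning parameter $t\ge1$ and put
$$L_j=t+\log j,\qquad d=|S_i|,\qquad L=L_i\le t+\log\#\{S\in\mathcal S:|S|\le d\}.$$
The main example is *group sparsity*, with at most $s$ active groups among $G$ disjoint groups of size $m$. There $d\le sm$ and $L\le t+s\log(G+1)$.

### Previous results

Stucky and van de Geer [1, Theorem 1] de-sparsify a norm-penalized estimator $\hat\beta$ of $\beta^0=(\theta,\beta)$. In their notation they prove
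$$M(\hat b_J-\theta)/\sigma=N(0,I_q)+\mathrm{rem},\qquad \|\mathrm{rem}\|_\infty\le\sqrt n\,\lambda_J\,\Upsilon_{S_\star}(\hat\beta-\beta^0)/\sigma .$$
Under group sparsity with the usual tuning, this bound has order $s(m+\log G)/\sqrt n$.

The best other results I know for unknown covariance have the same barrier.

* Mitra and Zhang [2] obtain $\chi^2$ regions under group sparsity when $s^2(m+\log G)(m+q+\log G)=o(n)$.
* Yi and Neykov [3] treat general convex constraints and gauges. They require a Gaussian width times the estimation error to vanish. For groups this again means $s(m+\log G)=o(\sqrt n)$.
* Cai, Zhang and Zhou [4] prove the analogous result for the sparse group Lasso.

Under group sparsity all of these need $d=o(\sqrt n)$. For unstructured sparsity, Cai and Guo [5] showed that the barrier is real: the minimax interval length is $n^{-1/2}+s\log p/n$. Xie and Huang [6] extend that theory to general linear functionals. Weaker sparsity conditions suffice if the covariance is known or has a sparse inverse [7, 8]. We assume neither.

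### New results

1. **Fixed design (Theorem 1).** For any structure and any score matrix, including those of [1], we construct an estimator with the same Gaussian term. For fixed $q$, the factor $\sqrt{d+L}$ that the pilot estimator contributes to the remainder becomes $\sqrt L$.
2. **Random design (Theorem 2).** For sub-Gaussian designs with any positive definite covariance, we obtain asymptotically exact regions of efficient size if
$$L(d+L)=o(n)\quad\text{and}\quad q=o(n).$$
The procedure does not need to know $d$, $i$ or $\sigma$. For groups the condition is $s^2(m+\log G)\log G+q=o(n)$.
3. **Optimality (Theorem 3 and Corollary 4).** A lower bound determines the minimax interval length under group sparsity up to constants.
4. **Computation (Theorem 5).** For groups and fixed $q$, an algorithm with cost $G^{k+1}\mathrm{poly}(n,m,G)$ succeeds if $s^2(m+\log G)(\log G+m^{1/k})=o(n)$.

For example, let $m=n^{0.6}$ and let $G$ be a power of $n$. The earlier conditions fail even for $s=1$. Theorem 2 allows $s=o(n^{0.2}/\sqrt{\log n})$, which is nearly $n^{0.8}$ nonzero coefficients. Theorem 5 allows $s\le n^{0.2-\omega}$ in polynomial time, for any fixed $\omega>0$.

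The estimators are new; I make no claim that the estimator of [1] itself has the smaller remainder. The procedure of Theorem 2 uses exhaustive search. The lower bound is for $q=1$ and need not be sharp for every family. Whether polynomial time suffices at the exact threshold is left open.

### Borrowed ideas

Estimating a linear functional over a union of $e^L$ convex sets costs a factor of order $\sqrt L$ [9, 10]. We apply this principle to the de-biasing remainder. Our selection rule follows Lepski [11] and the model tests of [12]. Choosing the score by constrained variance minimization follows [13, 14]. The lower bound combines the Gaussian mixture method of [5] with random block signals as in signal detection [15]. The pilot in Section 6 is a version of the self-tuned Dantzig selector [16].

## 2. Two standard tools

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_{HS}$ the Frobenius norm. For a matrix $F$ with $n$ rows and $x>0$, put
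$$\psi(F,x)=2\|F\|^2\big(\sqrt{x\operatorname{rk}F}+x\big).$$

**Gaussian quadratic forms.** Let $g\sim N(0,I_n)$. By Laurent and Massart [17, Lemma 1], each of the two inequalities in
$$-\psi(F,x)\le\|F^\top g\|^2-\|F\|_{HS}^2\le\psi(F,x)\tag{1}$$
fails with probability at most $e^{-x}$. In particular, with probability at least $1-e^{-x}$,
$$\|F^\top g\|\le\|F\|\big(\sqrt{\operatorname{rk}F}+\sqrt{2x}\big).\tag{2}$$
For a fixed vector $b$, with probability at least $1-2e^{-x}$,
$$2|b^\top F^\top g|\le2\|b\|\|F\|\sqrt{2x}\le\tfrac12\|b\|^2+2\psi(F,x).$$
Hence, with probability at least $1-4e^{-x}$,
$$\tfrac12\|b\|^2-3\psi(F,x)\le\|b+F^\top g\|^2-\|F\|_{HS}^2\le\tfrac32\|b\|^2+3\psi(F,x).\tag{3}$$

**Sample covariances.** For random designs we use the following assumption.

**(D)** The rows $x_a$ of $X$ are i.i.d. and centered, with covariance $\Sigma\succ0$. For a known $K\ge1$ and all $u$, they satisfy $\|x_a^\top u\|_{\psi_2}\le K\|u\|_\Sigma$, where $\|u\|_\Sigma^2=u^\top\Sigma u$.

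Let $E$ be a fixed subspace with $\dim E+x\le n$. Under (D), by [18, Theorem 4.6.1], with probability at least $1-2e^{-x}$,
$$|u^\top(X^\top X/n-\Sigma)v|\le C_K\sqrt{\frac{\dim E+x}{n}}\;\|u\|_\Sigma\|v\|_\Sigma\quad\text{for all }u,v\in E.\tag{4}$$

Unless stated otherwise, the constants $c,C$ depend at most on $K$.

## 3. Fixed design

Let $A\in\mathbb R^{n\times q}$ have orthonormal columns, with $M=A^\top D$ invertible. Let $Q$ be an orthogonal projection with $QD=0$. Both depend only on $X$. Since
$$A^\top Y=M\theta+A^\top Z\beta+A^\top\varepsilon,$$
we only need to estimate the $q$ numbers $A^\top Z\beta$.

For $U\subset J^c$, let $P_U$ be the projection onto $\operatorname{range}(QZ_U)$. Put
$$n_U=\operatorname{rk}(Q-P_U),\qquad \hat\sigma_U^2=\|(Q-P_U)Y\|^2/n_U .$$
Let $\kappa_U$ be the least constant, or $\infty$ if there is none, such that
$$\|A^\top z\|\le\kappa_U\|Qz\|\quad\text{for all }z\in\operatorname{range}(Z_U).$$
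In this section we assume:

**(F)** $L_N\le n/200$, and every $U=S_j\cup S_k$ satisfies $\kappa_U<\infty$ and $n_U\ge n/2$.

For such $U$, the rule $Qz\mapsto A^\top z$ defines a linear map of norm $\kappa_U$ on $\operatorname{range}(QZ_U)$. Let $H_U^\top$ be its composition with $P_U$. Then
$$H_U^\top Z_U=A^\top Z_U,\qquad H_U^\top D=0,\qquad\|H_U\|=\kappa_U,\qquad\operatorname{rk}H_U\le|U|\wedge q .$$
If $S\subset U$, the map for $S$ is a restriction of the map for $U$. So $H_S=P_SH_U$, and both $H_S$ and $H_U-H_S$ have norm at most $\kappa_U$ and rank at most $|U|\wedge q$.

**The estimator.** Call $j$ *accepted* if, for every $k$ and with $U=S_j\cup S_k$,
$$\Big|\|F^\top Y\|^2-\hat\sigma_U^2\|F\|_{HS}^2\Big|\le6\hat\sigma_U^2\,\psi(F,2L_{j\vee k})\quad\text{for }F=H_U-H_{S_j}\text{ and }F=P_U-P_{S_j}.\tag{5}$$
Let $\hat S$ be the set with the smallest accepted index, or $S_1$ if none is accepted. Define
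$$\hat\theta=M^{-1}(A-H_{\hat S})^\top Y,\qquad\hat\sigma=\hat\sigma_{\hat S},\qquad h=\|H_{\hat S}\|_{HS}^2 .$$
Then
$$M(\hat\theta-\theta)/\sigma=\xi+r,\qquad\xi=A^\top\varepsilon/\sigma\sim N(0,I_q),\qquad r=(A^\top Z\beta-H_{\hat S}^\top Y)/\sigma.\tag{6}$$

**Theorem 1.** *Assume (F), and put $\kappa=\max_{k\le i}\kappa_{S_k\cup S_i}$.*

*(a) If $\operatorname{supp}\beta\subset S_i$, then with probability at least $1-28e^{-L}$,*
$$h\le\kappa^2(d\wedge q),\qquad\big|\|r\|^2-h\big|\le180\,\kappa^2\big(\sqrt{(d\wedge q)L}+L\big),\qquad|\hat\sigma^2-\hat\sigma^2_{S_i}|\le C\sigma^2\frac{\sqrt{L(d+L)}}n .$$
*In particular $\|r\|\le C\kappa\sqrt{(d\wedge q)+L}$. Here $C$ is absolute.*

*(b) If $QA=0$, then $\xi$ is independent of $(r,h,\hat\sigma)$.*

*(c) Suppose instead that $\beta=\beta^\circ+\beta'$, with $\operatorname{supp}\beta^\circ\subset S_i$ and $\|QZ\beta'\|^2\le\sigma^2L/2$. Then the bounds in (a) hold with $r-A^\top Z\beta'/\sigma$ in place of $r$, with probability at least $1-6e^{-L/4}$.*

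**Proof.** By scaling, take $\sigma=1$.

(a) For each $k$ write $U_k=S_i\cup S_k$ and $x_k=2L_{i\vee k}$. Define the deterministic vector
$$b_k=A^\top Z\beta-H_{S_k}^\top Z\beta=(H_{U_k}-H_{S_k})^\top Z\beta .$$
Let $\mathcal E$ be the event that the following hold for every $k$, with $g=\varepsilon$ and $x=x_k$:

* $|\hat\sigma_{U_k}^2-1|\le4\sqrt{x_k/n}$;
* (1) holds for $F=H_{U_k}-H_{S_i}$ and for $F=P_{U_k}-P_{S_i}$;
* (3) holds with $b=b_k$, for $F=H_{U_k}-H_{S_k}$ and for $F=-H_{S_k}$.

The first item follows from (1), because $(Q-P_{U_k})Y=(Q-P_{U_k})\varepsilon$, $n_{U_k}\ge n/2$ and $x_k\le n/100$. Therefore
$$P(\mathcal E^c)\le14e^{-2t}\sum_k(i\vee k)^{-2}\le28e^{-2t}/i\le28e^{-L}.$$
Work on $\mathcal E$. There $\hat\sigma_{U_k}^2\in[1/2,3/2]$. Moreover, any $F$ has rank at most $n$, so
$$|\hat\sigma_{U_k}^2-1|\,\|F\|_{HS}^2\le4\|F\|^2\sqrt{x_k\operatorname{rk}F}\le2\psi(F,x_k).\tag{7}$$

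*The index $i$ is accepted.* For $j=i$, both matrices in (5) satisfy $F^\top(D\theta+Z\beta)=0$. By (1) and (7), the left side of (5) is at most $3\psi\le6\hat\sigma_U^2\psi$.

Hence $\hat S=S_j$ for some accepted $j\le i$. Write $U=U_j$. Then $|S_j|\le d$, $|U|\le2d$ and $x_j=2L$. The bound on $h$ follows.

*The remainder.* Put $w=\kappa^2(\sqrt{(d\wedge q)L}+L)$. Both $H_U-H_{S_j}$ and $H_{S_j}$ satisfy $\psi(\cdot,2L)\le4w$. Take $F=H_U-H_{S_j}$, so that $F^\top Y=b_j+F^\top\varepsilon$. Applying (5) with $k=i$, together with (7), gives
$$\|b_j+F^\top\varepsilon\|^2-\|F\|_{HS}^2\le11\,\psi(F,2L).$$
The lower bound in (3) now gives $\|b_j\|^2\le28\psi(F,2L)\le112w$. Since $r=b_j-H_{S_j}^\top\varepsilon$, a second use of (3) gives
$$\big|\|r\|^2-h\big|\le168w+12w=180w.$$

*The variance.* For $S\in\{S_i,S_j\}$, the matrix $F=P_U-P_S$ is a projection of rank at most $d$, and
$$n_S(\hat\sigma_S^2-\hat\sigma_U^2)=\|FY\|^2-\hat\sigma_U^2\|F\|_{HS}^2 .$$
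Both $i$ and $j$ are accepted. By (5), the right side is at most $C(\sqrt{dL}+L)$ in absolute value. Use $n_S\ge n/2$ and the triangle inequality.

(b) For fixed parameters, $(r,h,\hat\sigma)$ is a function of $QY$. If $QA=0$, then $Q\varepsilon$ and $A^\top\varepsilon$ are independent.

(c) We have $r-A^\top Z\beta'=A^\top Z\beta^\circ-H_{\hat S}^\top Y$. So the failure event is determined by $QY$, and by (a) it has probability at most $28e^{-L}$ under $\beta^\circ$. The likelihood ratio of $QY$ under $\beta$ against $\beta^\circ$ has second moment $\exp\|QZ\beta'\|^2\le e^{L/2}$. Apply the Cauchy–Schwarz inequality. ∎

**Comparison with [1].** Let $q=1$, let $A$ be the normalized node-wise residual of [1], and let $Q$ project onto $\operatorname{range}(D)^\perp$. Then $M$ and $\xi$ are exactly those of [1].

The KKT conditions in [1] give $|A^\top Zb|\le\sqrt n\lambda_J\,g(b)$, where $g$ is their gauge norm. Hence $\kappa\le\lambda_J\phi$, where $\phi$ is the supremum of $\sqrt n\,g(b)/\|QZb\|$ over $b$ supported on some $S_k\cup S_i$ with $k\le i$. Theorem 1 gives $|r|\le C\lambda_J\phi\sqrt L$.

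For well-conditioned group designs $\phi\asymp\sqrt s$. With $t\lesssim s\log G$, our bound is then $\lambda_J\,s\sqrt{\log G}$, whereas that of [1] is $\lambda_J\,s\sqrt{m+\log G}$.

## 4. Random design

Assume (D) and put
$$\delta_j=C_K\sqrt{3(|S_j|+q+L_j)/n}.$$
Choose $c_0\le1/200$ with $C_K\sqrt{3c_0}\le1/10$. Discard every $S_j$ with $|S_j|+q+L_j>c_0n$. These sets form a terminal segment of the list.

For $A$ with orthonormal columns, take $Q$ to be the projection onto $\operatorname{range}(D,A)^\perp$. Call $A$ *feasible* if
$$\kappa_{S_j\cup S_k}\le2\delta_j\quad\text{for all retained }k\le j.$$
These constraints say that $\|A^\top z\|\le2\delta_j\|z-Du-Av\|$ for all $u,v$ and all $z\in\operatorname{range}(Z_{S_j\cup S_k})$. So the feasible set is compact.

Fix the criterion $\Phi=\lambda_{\min}$ or $\Phi=\det^{1/q}$. Choose, measurably, a feasible $A$ maximizing $\Phi(M^\top M)$, and apply the estimator of Section 3. If no feasible $A$ has $M$ invertible, the output is arbitrary.

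Write $\Sigma_*=((\Sigma^{-1})_{JJ})^{-1}$. Then $\Sigma_*/\sigma^2$ is the efficient Fisher information for $\theta$ when $\beta$ is unrestricted.

**Theorem 2.** *Assume (D), $\operatorname{supp}\beta\subset S_i$ and $d+q+L\le c_0n$.*

*(a) With probability at least $1-Ce^{-t}$, the expansion (6) holds with*
$$\|r\|^2\le C\,\frac{(d+L)(q+L)}n,\qquad\Phi(M^\top M)\ge(1-2\delta_i)\,n\,\Phi(\Sigma_*).$$

*(b) Along any sequence of models with $K$ fixed, $t\to\infty$, $q=o(n)$ and $L(d+L)=o(n)$,*
$$\sup_y\Big|P\big(\|M(\hat\theta-\theta)\|^2/\hat\sigma^2-h\le y\big)-P(\chi_q^2\le y)\Big|\to0 .$$
*Moreover $h=o_P(q)$ and $\hat\sigma/\sigma=1+O_P(n^{-1/2})$.*

Thus the ellipsoid
$$\{\vartheta:\|M(\hat\theta-\vartheta)\|^2\le\hat\sigma^2(\chi^2_{q,1-\alpha}+h)\}$$
has asymptotic coverage exactly $1-\alpha$. With $\Phi=\lambda_{\min}$, its longest axis is at most $1+o_P(1)$ times that of the efficient ellipsoid $\{u:nu^\top\Sigma_*u\le\sigma^2\chi^2_{q,1-\alpha}\}$. With $\Phi=\det^{1/q}$, the same holds for the geometric mean of the axes.

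**Proof.** *Step 1: a feasible score.* Let $\Gamma=\Sigma_{J^cJ^c}^{-1}\Sigma_{J^cJ}$ and $V=D-Z\Gamma$. The rows of $V$ have covariance $\Sigma_*$ and are uncorrelated with those of $Z$. Let $P_0$ project onto $\operatorname{range}(Z\Gamma)$, and set
$$\tilde V=(I-P_0)V=(I-P_0)D,\qquad A_*=\tilde V(\tilde V^\top\tilde V)^{-1/2}.$$

For $k\le j$ and $U=S_j\cup S_k$, apply (4) with $x=3L_j$. Take for $E$ the span of the coefficient vectors that produce the columns of $Z_U$, $Z\Gamma$ and $V$, so that $\dim E\le2|S_j|+2q$. All these bounds hold together, with factor at most $\delta_j$, except with probability $\sum_j2je^{-3L_j}\le4e^{-3t}$. Work on this event.

Fix $k\le j$ and put $\delta'=\delta_j/(1-\delta_j)\le1/9$. Let $P$ project onto $\mathcal W=\operatorname{range}(Z_U,Z\Gamma)$. By (4) and the absence of correlation,
$$|v^\top w|\le\delta'\|v\|\|w\|\quad\text{for }v\in\operatorname{range}(V),\ w\in\mathcal W.$$
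So $\|P_0v\|\le\|Pv\|\le\delta'\|v\|$. Using (4) once more,
$$\tilde V^\top\tilde V\succeq(1-\delta'^2)V^\top V\succeq(1-\delta'^2)(1-\delta_j)\,n\Sigma_*\succeq(1-2\delta_j)\,n\Sigma_* .\tag{8}$$
In particular $A_*$ is well defined. For a unit vector $v\in\operatorname{range}(V)$,
$$\frac{\|P(I-P_0)v\|^2}{\|(I-P_0)v\|^2}=\frac{\|Pv\|^2-\|P_0v\|^2}{1-\|P_0v\|^2}\le\|Pv\|^2\le\delta'^2 .$$
Therefore $\|PA_*\|\le\delta'$.

Let $z\in\operatorname{range}(Z_U)$ and $z'=(I-P_0)z\in\mathcal W$. Then $\|A_*^\top z\|=\|A_*^\top z'\|\le\delta'\|z'\|$. Also $\operatorname{range}(D,A_*)$ lies in the orthogonal sum $\operatorname{range}(P_0)\oplus\operatorname{range}(A_*)$. So the projection $Q$ associated with $A_*$ satisfies
$$\|Qz\|^2\ge\|z'\|^2-\|A_*^\top z'\|^2\ge(1-\delta'^2)\|z'\|^2 .$$
Hence $\kappa_U\le\delta'/\sqrt{1-\delta'^2}\le2\delta_j$, and $A_*$ is feasible.

*Step 2: part (a).* We have $D^\top A_*A_*^\top D=\tilde V^\top\tilde V$. Maximality of $A$ and (8) with $j=i$ give the bound on $\Phi(M^\top M)$. In particular $M$ is invertible.

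Condition (F) holds, because $n_U\ge n-2q-|U|\ge n/2$. Apply Theorem 1 conditionally on $X$, with $\kappa^2\le C(d+q+L)/n$. The bound on $r$ follows from
$$(d+q+L)\big((d\wedge q)+L\big)\le2(d+L)(q+L).$$

*Step 3: part (b).* Put $e_n=L(d+L)/n\to0$. With probability tending to one,
$$h+\|r\|^2\le C(d+L)(q+L)/n\le Cqe_n$$
and
$$\frac{\big|\|r\|^2-h\big|}{\sqrt q}\le C\,\frac{(d+L)+q}{n\sqrt q}\Big(\sqrt{(d\wedge q)L}+L\Big)\le C\Big(e_n+\sqrt{e_nq/n}\Big)\to0 .$$
In the last inequality we used $d\wedge q\le q$ for the term $d+L$, and $d\wedge q\le d$ for the term $q$.

By Theorem 1(b), $\xi^\top r$ is $N(0,\|r\|^2)$ given $(X,r)$, so it is $o_P(\sqrt q)$. Thus
$$\|\xi+r\|^2-h=\|\xi\|^2+o_P(\sqrt q).$$

Given $X$, the variable $n_{S_i}\hat\sigma_{S_i}^2/\sigma^2$ is $\chi^2_{n_{S_i}}$. So Theorem 1(a) gives $\hat\sigma^2/\sigma^2=1+O_P(n^{-1/2})$. Replacing $\sigma$ by $\hat\sigma$ therefore changes the statistic by $O_P(q/\sqrt n)=o_P(\sqrt q)$.

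Since $1/\|\xi\|=O_P(q^{-1/2})$, the statistic equals $(\|\xi\|+o_P(1))^2$ with probability tending to one. The density of $\|\xi\|$ is bounded uniformly in $q$, and the claim follows. ∎

## 5. A lower bound and the minimax rate

Let $q=1$. Let $\mathcal P(d,\sigma)$ be the class of models with centered Gaussian rows, spectrum of $\Sigma$ in $[1/2,3/2]$, noise level $\sigma$, and $\beta$ supported in a member of $\mathcal S$ of size at most $d$.

**Theorem 3.** *Suppose there are i.i.d. random members $S,S'$ of $\mathcal S$, each of size $d$, and a number $\Lambda>0$ such that*
$$E\exp(\Lambda|S\cap S'|/d)\le2 .$$
*Let $I$ be any confidence interval for $\theta$ with coverage at least $3/4$ on $\mathcal P(d,\sigma)$. Then under some model in $\mathcal P(d,\sigma)$, with probability at least $1/4$,*
$$|I|\ge c\,\sigma\Big(n^{-1/2}+\min\big\{1,\sqrt{\Lambda(d+\Lambda)}/n\big\}\Big).$$
*Here $c>0$ is absolute.*

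**Proof.** Suppose two mixtures of models have total variation distance at most $1/4$, with $\theta=\theta_+$ throughout one and $\theta=\theta_-$ throughout the other. Under the first mixture, $I$ contains both values with probability at least $1/4$. It suffices to construct such a pair for each of the two terms.

For the first term take $\Sigma=I$, $\beta=0$ and $\theta\in\{0,\sigma/(2\sqrt n)\}$. The Kullback–Leibler divergence is $1/8$, so Pinsker's inequality applies.

For the second term put
$$a=\min\Big\{\frac12,\ \frac{\max(\Lambda,\sqrt{d\Lambda})}{50n}\Big\}.$$
Let $v$ have independent uniform entries $\pm\sqrt{a/d}$ on $S$ and zeros elsewhere, so that $\|v\|^2=a$. For $e\in\{+1,-1\}$, let one observation $(y,x_0,z)$ of $(Y,D,Z)$ be centered Gaussian with
$$\operatorname{Cov}\big((y,x_0)\big)=I_2,\quad\operatorname{Cov}(z)=I,\quad\operatorname{Cov}(z,y)=v/\sqrt2,\quad\operatorname{Cov}(z,x_0)=ev/\sqrt2 .$$
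The design covariance has extreme eigenvalues $1\pm\sqrt{a/2}\in[1/2,3/2]$.

Given $z$, the variables $y$ and $x_0$ have variance $1-a/2$ and covariance $-ea/2$. So the regression of $y$ on $(x_0,z)$ has
$$\theta=-\frac{ea}{2-a},\qquad\beta=\frac{(1-e\theta)v}{\sqrt2},\qquad\text{noise variance }\ \sigma_a^2=\frac{1-a}{1-a/2}\le1 .$$
Multiplying $y$ by $\sigma/\sigma_a$ puts all these models in $\mathcal P(d,\sigma)$. It leaves the distance between the mixtures for $e=\pm1$ unchanged. The two values of $\theta$ then differ by at least $\sigma a$.

It remains to show that, before rescaling, each mixture is within $1/8$ of the standard Gaussian law. The variable $(y-ex_0)/\sqrt2$ is standard normal and independent of $((y+ex_0)/\sqrt2,z)$. The latter vector has covariance $I+B_v$, where
$$B_v=\begin{pmatrix}0&v^\top\\v&0\end{pmatrix}.$$
Write $f_v$ for its density. A Gaussian integration gives
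$$\int f_vf_{v'}/f_0=\det(I-B_vB_{v'})^{-1/2}=(1-v^\top v')^{-1}.$$
Let $v'$ be an independent copy of $v$. Since $|v^\top v'|\le1/2$, the $\chi^2$ divergence of the $n$-sample mixture satisfies
$$1+\chi^2=E(1-v^\top v')^{-n}\le Ee^{2n|v^\top v'|}\le\big(2E\cosh(50n\,v^\top v')\big)^{1/25}.$$

Put $u=50na/d$, so that $u\le\max(\Lambda/d,\sqrt{\Lambda/d})$. Then $\cosh u\le e^{\min(u,u^2)}\le e^{\Lambda/d}$. Averaging over the signs gives
$$E\cosh(50n\,v^\top v')=E(\cosh u)^{|S\cap S'|}\le2.$$
Hence $\chi^2\le4^{1/25}-1<1/16$. The total variation distance is at most $\frac12\sqrt{\chi^2}<1/8$. ∎

**Corollary 4 (minimax rate for group sparsity).** *Fix $\alpha\in(0,1/4]$ and $\omega>0$. Suppose $G\ge\max(2,s^{2+\omega})$ and $s(m+\log G)\le c_\alpha n$. Let $R^*$ be the infimum of those $R$ for which some estimator satisfies $P(|\hat\theta-\theta|\le R)\ge1-\alpha$ on all of $\mathcal P(sm,\sigma)$. Then, with constants depending only on $\alpha$ and $\omega$,*
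$$R^*\asymp\sigma\left(\frac1{\sqrt n}+\frac{s\sqrt{(m+\log G)\log G}}n\right).$$

**Proof.** For the upper bound, use Theorem 2(a) with $t$ a large constant depending on $\alpha$. We have $d\le sm$, $L\le C_\alpha s\log G$ and $M^2\ge0.4n$. Also $|\hat\theta-\theta|\le\sigma(|\xi|+|r|)/|M|$.

For the lower bound, form $s$ disjoint batches of $\lfloor G/s\rfloor\ge G/(2s)$ groups. Let $S$ consist of one independently and uniformly chosen group from each batch. With $\Lambda=s\log(1+G/(4s^2))$,
$$E\exp\Big(\frac{\Lambda|S\cap S'|}{sm}\Big)=\Big(1+\frac{G}{4s^2\lfloor G/s\rfloor}\Big)^s\le e^{1/2}<2 .$$
Since $G/s^2\ge G^{\omega/(2+\omega)}$, we have $\Lambda\ge c_\omega s\log G$. Apply Theorem 3. ∎

For $m=1$ this is the rate of [5]. For $m\gg\log G$, the second term is smaller than the de-sparsified group Lasso bound by a factor of order $\sqrt{m/\log G}$.

## 6. An algorithm for group sparsity

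Write $X=(X_0,X_1,\dots,X_G)$ with $X_0=D$ and $\beta_0=\theta$, and let $\beta^0$ be the full coefficient vector. Every block has at most $m$ columns, so $q\le m$. Put $\ell=t+\log(G+1)$ and $\eta=\sigma\sqrt{\ell/n}$.

We need only approximate sparsity, in the capped form used in [13]:
$$1+\sum_{g\ge1}\min(1,\|\beta_g\|/\eta)\le s.\tag{9}$$
This holds if at most $s-1$ nuisance groups are active. It implies
$$\sum_{g\ge0}\min(\|\beta_g\|,\lambda)\le s\lambda\quad\text{for all }\lambda\ge\eta.\tag{10}$$

Fix a depth $k\ge1$ and set
$$\delta=C_K\sqrt{\frac{2(m+\ell)}n},\quad\mu=2K\delta,\quad\nu=2\sqrt K,\quad\gamma=\frac{2\nu(\sqrt m+\sqrt{2\ell})}{\sqrt n},\quad\rho=\tfrac12m^{-1/(2k)} .$$

**Step 1 (scores).** For each $g$, let $B_g$ minimize $\|B\|$ subject to $B^\top X_g=I$ and $\|B^\top X_f\|\le\mu$ for all $f\ne g$. Write $E_{gf}=B_g^\top X_f$.

**Step 2 (pilot).** Let $(\tilde b,\tilde\sigma)$ minimize $\sum_g\|b_g\|+u/(2\nu)$ over $(b,u)$, subject to
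$$\|Y-Xb\|\le\sqrt n\,u,\qquad\max_g\|B_g^\top(Y-Xb)\|\le\gamma u .$$

**Step 3 (recursion).** Set $\lambda_{k+1}=12\gamma\tilde\sigma$. For $j=k,\dots,1$, set
$$\eta_j=2\tilde\sigma\nu(\sqrt q+\sqrt{2j\ell})/\sqrt n,\qquad\lambda_j=\eta_j+\rho\lambda_{j+1}.$$
Let $\operatorname{soft}(y;\lambda)=(1-\lambda/\|y\|)_+\,y$, with value $0$ at $y=0$. For a matrix $F$ with $q$ rows, define estimates of $F\beta_g$ by $\tau_{k+1}(g,F)=F\tilde b_g$ and
$$\tau_j(g,F)=\operatorname{soft}\Big(FB_g^\top Y-\sum_{f\ne g}\tau_{j+1}(f,FE_{gf});\ \lambda_j\|F\|\Big).$$
Output
$$\hat\theta=B_0^\top Y-\sum_{f\ne0}\tau_1(f,E_{0f}),\qquad M=(B_0^\top B_0)^{-1/2}.$$

The recursion thresholds only the $q$ directions of each group that affect the bias. This is why $\eta_j$ does not involve $m$. The algorithm solves $G+1$ semidefinite programs and one cone program, and makes at most $(G+1)^{k+1}$ calls to $\tau$. It uses neither $s$ nor $\sigma$.

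**Theorem 5.** *Assume (D), (9), and that the spectrum of $\Sigma$ lies in $[1/K,K]$. There are constants $c,C$, independent of $k$, such that the following holds if*
$$s^2(m+\ell)\,m^{1/k}\le cn .$$
*With probability at least $1-Ce^{-t}$, we have $M(\hat\theta-\theta)/\sigma=\xi+r$, where $\xi=MB_0^\top\varepsilon/\sigma$ is $N(0,I_q)$ given $X$, and*
$$\|r\|\le Cs\sqrt{\frac{(m+\ell)(q+\ell)}n},\qquad\lambda_{\min}(M^\top M)\ge(1-C\delta)\,n\,\lambda_{\min}(\Sigma_*).$$
*If also $t\to\infty$ and the bound on $\|r\|$ tends to zero, then the Kolmogorov distance between $\|M(\hat\theta-\theta)\|^2/\tilde\sigma^2$ and $\chi^2_q$ tends to zero.*

For fixed $k$ the running time is polynomial. For $k=1+\lceil\log m\rceil$ it is quasi-polynomial and $m^{1/k}\le e$. In that case, with $q$ fixed and $t\asymp\log G\to\infty$, the only requirement is $s^2(m+\log G)\log G=o(n)$. This is the threshold of Corollary 4.

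**Proof.** Choose $c$ so small that $2(m+\ell)\le n$, $2s\mu\le\rho$ and $s(\nu\gamma+\mu)\le1/64$.

*The scores.* Let $\Theta=\Sigma^{-1}$, let $\Theta_g$ be its $g$-th block column, and let $V_g=X\Theta_g$. For each pair $(g,f)$, apply (4) with $x=2\ell$ to the span of the columns of $\Theta_g$ and the coordinate vectors of block $f$. With probability at least $1-2e^{-2t}$, for all $g,f$,
$$\|V_g^\top X_f/n-1_{\{g=f\}}I\|\le K\delta,\qquad\|V_g\|^2\le(1+\delta)n\|\Theta_{gg}\|,\qquad\|X_g\|\le\nu\sqrt n .$$
Since $K\delta\le1/128$, the matrix $V_g(X_g^\top V_g)^{-1}$ is feasible in Step 1. Consequently
$$\|B_g\|^2\le\frac{(1+\delta)\|\Theta_{gg}\|}{(1-K\delta)^2\,n}\le\frac{\nu^2}n .$$
For $g=0$ this gives the bound on $\lambda_{\min}(M^\top M)=\|B_0\|^{-2}$. Also $X_0^\top B_0=I$ implies $\|M\|\le\|X_0\|\le\nu\sqrt n$. From now on, condition on such a design.

*The pilot.* Put $\sigma_*=\|\varepsilon\|/\sqrt n$. By (1), (2) and $t\le cn$, with probability at least $1-Ce^{-t}$,
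$$|\sigma_*/\sigma-1|\le1/4,\qquad\max_g\|B_g^\top\varepsilon\|\le\gamma\sigma/2 .$$
Then $(\beta^0,\sigma_*)$ is feasible in Step 2. Put
$$\Delta=\tilde b-\beta^0,\qquad a_1=\sum_g\|\Delta_g\|,\qquad a=\max\big(\eta,\max_g\|\Delta_g\|\big).$$
The triangle inequality gives $\|\tilde b_g\|-\|\beta_g\|\ge\|\Delta_g\|-2\min(\|\Delta_g\|,\|\beta_g\|)$. So optimality and (10) yield
$$a_1+(\tilde\sigma-\sigma_*)/(2\nu)\le2sa .$$
The first constraint gives $\sigma_*-\tilde\sigma\le\|X\Delta\|/\sqrt n\le\nu a_1$. Together these imply
$$a_1\le4sa,\qquad|\tilde\sigma-\sigma_*|\le4\nu sa .$$
The second constraint gives
$$\|\Delta_g\|\le\|B_g^\top X\Delta\|+\mu a_1\le\gamma(\tilde\sigma+\sigma_*)+\mu a_1\le2\gamma\sigma_*+4s(\nu\gamma+\mu)a .$$
Since also $\eta\le2\gamma\sigma_*$, we obtain $a\le4\gamma\sigma_*$. Therefore
$$|\tilde\sigma/\sigma_*-1|\le16\nu s\gamma\le1/4,\qquad\sigma/2\le\tilde\sigma\le2\sigma,\qquad a_1\le2s\lambda_{k+1}.\tag{11}$$

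*The recursion.* At depth $j$ the algorithm calls $\tau_j$ on at most $G^j$ pairs $(g,F)$. These pairs depend only on $X$. Apply (2) to each of them with $x=j\ell$. Except with probability $\sum_jG^je^{-j\ell}\le2e^{-t}$, every pair at depth $j\le k$ satisfies
$$\|FB_g^\top\varepsilon\|\le\sigma\nu\|F\|(\sqrt q+\sqrt{2j\ell})/\sqrt n\le\eta_j\|F\|,$$
where the last step uses (11).

We use one property of soft thresholding. Suppose $\|y-w\|\le\lambda$, and let $\Pi$ be the projection onto the ball of radius $\lambda$. Then $\operatorname{soft}(y;\lambda)-w=\Pi(y-w)-\Pi(y)$. Since $\Pi$ is a contraction into that ball,
$$\|\operatorname{soft}(y;\lambda)-w\|\le\min(\|w\|,2\lambda).\tag{12}$$

Regard $(0,I_q)$ as the pair at depth $0$. We claim that for $j=k+1,\dots,1$ and every pair $(g,F)$ at depth $j-1$,
$$\sum_{f\ne g}\|\tau_j(f,FE_{gf})-FE_{gf}\beta_f\|\le2s\mu\lambda_j\|F\|.\tag{13}$$

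For $j=k+1$, the left side is at most $\mu\|F\|a_1$, so (11) gives the claim.

Suppose (13) holds for $j+1$, and let $(g,F)$ be a pair at depth $j$. We have
$$FB_g^\top Y=F\beta_g+\sum_{f\ne g}FE_{gf}\beta_f+FB_g^\top\varepsilon.$$
So the vector thresholded in $\tau_j(g,F)$ lies within $(\eta_j+2s\mu\lambda_{j+1})\|F\|\le\lambda_j\|F\|$ of $F\beta_g$. By (12),
$$\|\tau_j(g,F)-F\beta_g\|\le\|F\|\min(\|\beta_g\|,2\lambda_j).$$
Sum this over the calls made by a pair at depth $j-1$. Using $\|E_{gf}\|\le\mu$ and (10), which applies because $\lambda_j\ge\eta$, we obtain (13) for $j$.

*Conclusion.* Since $\rho\le1/2$ and $\rho^k\le m^{-1/2}$,
$$\lambda_1=\sum_{j=1}^k\rho^{j-1}\eta_j+\rho^k\lambda_{k+1}\le C\sigma\sqrt{(q+\ell)/n}.$$
By (13) with $j=1$, we have $\|\hat\theta-\theta-B_0^\top\varepsilon\|\le2s\mu\lambda_1$. Multiplying by $\|M\|/\sigma\le\nu\sqrt n/\sigma$ gives the bound on $r$.

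If that bound tends to zero and $t\to\infty$, then (11) gives
$$\sqrt q\,|\tilde\sigma/\sigma-1|=O_P\big(s\sqrt{q(m+\ell)/n}\big)=o_P(1).$$
Hence $\|M(\hat\theta-\theta)\|/\tilde\sigma=\|\xi\|+o_P(1)$. The density of $\|\xi\|$ is bounded uniformly in $q$, which proves the last claim. ∎
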